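\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inter}{int}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\qed\par\medskip}

\begin{document}

\title{Distance Spheres, Collapse and the Sigma Constant of 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson's Conjectures I and II, on irreducible 3-manifolds with
non-positive Sigma constant, are derived from Perelman's curvature estimates
for the Ricci flow with surgery. No tameness hypothesis is needed. The
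collapsing theorem used in earlier derivations is replaced by an application
of the coarea and Gauss--Bonnet formulas to distance spheres.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

The subject of this paper is the Main Theorem of Anderson's paper \cite{A2},
which asserts Conjectures I and II of \cite{A1} for $\sigma$-tame 3-manifolds.
We begin with the definitions.

Let $M$ be a closed, connected, oriented 3-manifold. Its Sigma constant
$\sigma(M)$ is the least upper bound of the scalar curvatures of Yamabe metrics
of volume 1. We always suppose that $\sigma(M)\leq 0$, which means that $M$ has
no metric of positive scalar curvature. For a metric with volume $v$, scalar
curvature $s$ and trace-free Ricci curvature $z$, put $s^{-}=\min(s,0)$ and
\begin{equation}\label{e:SZ}
\mathcal S_{-}^{2}=\Bigl(v^{1/3}\int_M (s^{-})^{2}\,dV\Bigr)^{1/2},
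\qquad \mathcal Z^{2}=\int_M|z|^{2}\,dV .
\end{equation}
The infimum of $\mathcal S_{-}^{2}$ is $|\sigma(M)|$. Anderson calls $M$
\emph{tame} if $\mathcal Z^{2}$ is bounded along some unit volume minimizing
sequence, and \emph{$\sigma$-tame} if
$(\mathcal S_{-}^{2}-|\sigma(M)|)^{k}\mathcal Z^{2}$ is bounded along such a
sequence for some $k$. The following statement consists of the two
conjectures, with the $\sigma$-tame hypothesis removed.

\medskip
\noindent{\bf Main Theorem.}
{\it Let $M$ be a closed, oriented, irreducible 3-manifold with
$\sigma(M)\leq0$. Then $M$ is tame, and the following hold.

{\rm (I)} If $\sigma(M)<0$, then $M=H\cup_{\mathcal T}G$, where $H$ is a
non-empty finite union of complete hyperbolic manifolds of finite volume, $G$
is a finite union of graph manifolds, and $\mathcal T=\partial H=\partial G$
consists of tori incompressible in $M$. The decomposition is unique up to
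isotopy. If $\vol H$ is computed in curvature $-1$, then
\begin{equation}\label{e:formula}
\sigma(M)=-6\,(\vol H)^{2/3}.
\end{equation}
In particular $M$ is hyperbolic if it is atoroidal.

{\rm (II)} If $\sigma(M)=0$, then $M$ is a graph manifold with infinite
fundamental group, and $\sigma(M)$ is realized by a smooth metric exactly when
$M$ is flat.}
\medskip

Formula \eqref{e:formula} says that $H$, scaled to volume 1, has scalar
curvature $\sigma(M)$, as stated in \cite[Thm.~7.6]{A2}. (In \cite[(7.15)]{A2}
the factor 6 is misprinted inside the parenthesis.) The further assertion on
minimizing pairs in \cite[Thm.~7.7]{A2} is proved in Remark \ref{r:pairs}.

The argument of \cite{A2} is a long analysis of the minimizers of a perturbed
functional. Since Perelman's work, the accepted proof of the theorem has gone
through the Ricci flow, and it has two halves. The first half is analytic. It
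constructs the flow with surgery and estimates its curvature at large times
\cite{P}. The second half extracts the topology and the value of $\sigma(M)$.
Its main step is the collapsing theorem \cite[Thm.~7.4]{P}, which identifies
the thin part as a graph manifold. The proofs of that theorem
\cite{SY,MT,CG,KL2} classify the lower dimensional limits, build local
fibrations over them, and then match the fibrations. Bessi\`eres, Besson,
Boileau, Maillot and Porti \cite{B} found a shorter route, which is the closest
to ours. It relies instead on Thurston's hyperbolization of Haken manifolds and
on Gromov's vanishing theorem for simplicial volume, and it requires
$\pi_1(M)\neq1$. The recent formalization \cite{L} follows \cite{KL2} for the
collapse, and Hamilton \cite{Ha} for the incompressibility of the cusps.

We replace the second half by a short argument and quote the first half, as
Theorem \ref{t:P}. So the proof is not independent of the Ricci flow. Theorem
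\ref{t:P} is a deep result, it is where the degeneration along spheres studied
in \cite{A2} is overcome, and nothing here shortens its proof. We have not found
a short proof which avoids it. The gain over the proofs just listed is that
everything after those curvature estimates is done in \S2--\S5. We use no
Alexandrov spaces, fibration theorems, simplicial volume, Haken hyperbolization,
minimal surfaces, Mostow rigidity or finite time extinction. No result of
\cite{A1} or \cite{A2} is used.

\medskip

The strategy is as follows. Cover the thin part by balls which are
topologically standard and have very small volume for their radius. By the
coarea formula, the radii can be chosen so that no three boundary spheres have
a common point, and so that the spheres and their curves of intersection have
very little negative curvature in total. The Gauss--Bonnet formula then shows
that these curves divide the spheres into faces of non-negative Euler
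characteristic. Hence a neighborhood of the union of the spheres is essentially
a circle bundle. This is Theorem \ref{t:cut}, the main new point of the paper.
In \S3 and \S4, elementary topology turns this into a decomposition of $M$ along
incompressible tori. In \S5 a volume comparison completes the proof.

Several ingredients are borrowed. Integral curvature bounds for level sets of
semiconcave functions, combined with Gauss--Bonnet, are used by Petrunin
\cite{Pe}. Removing the top stratum of a cover by repeated slicing is familiar
from the theory of Urysohn width, cf.\ \cite{Pa}. Lemmas \ref{l:thick},
\ref{l:local} and \ref{l:trivial} follow \cite{B}, as does the use of a
hyperbolic manifold of least volume. The Lipschitz volume scale of \S3 is a
variant of one in \cite{KL2}. The comparison metrics of \S5 are those of Cheeger
and Gromov \cite{ChG}, and the idea of proving incompressibility by a gain in
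volume is due to Anderson \cite[\S2]{A1}, cf.\ also \cite[\S8]{P}.

\section{Background Results.}

This section fixes the terminology and states the results to be quoted. We
write $B_x(r)$ for the open geodesic ball, $K$ for the sectional curvature and
$R$ for the curvature tensor.

A \emph{hyperbolic manifold} is complete and oriented, with curvature $-1$ and
finite volume. It may be disconnected or empty. A \emph{core} is obtained from
it by deleting disjoint horospherical neighborhoods of the cusps. A \emph{graph
manifold} is a compact oriented 3-manifold which can be cut along tori, not
necessarily incompressible, into circle bundles over surfaces. If the boundary
of $Y$ consists of spheres and tori, a \emph{filling} of $Y$ is obtained by
attaching balls to all the spheres and solid tori to some of the tori, possibly
none. A \emph{standard domain} is a compact submanifold diffeomorphic to $B^3$,
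to $S^1\times D^2$, or to an orientable $I$-bundle over the sphere, projective
plane, torus or Klein bottle. Its fillings are graph manifolds, and its
fundamental group is virtually abelian of rank at most 2.

Besides textbook comparison geometry and 3-manifold topology, we use three
classical facts.
\begin{itemize}
\item[(a)] The volumes of connected hyperbolic manifolds form a well-ordered
set (J{\o}rgensen--Thurston, see \cite{Gr}). The same then holds for their
finite sums.
\item[(b)] An irreducible graph manifold can be cut along incompressible tori
into Seifert fibered spaces \cite{W1}. An incompressible torus in $T^2\times I$
is parallel to the boundary \cite{W2}.
\item[(c)] If $P$ is compact, oriented and irreducible, and the group of an
incompressible boundary torus has finite index in $\pi_1(P)$, then $P$ is an
$I$-bundle over the torus or Klein bottle \cite[Ch.~10]{He}.
\end{itemize}

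Put $v_\sigma=(|\sigma(M)|/6)^{3/2}$. By H\"older's inequality,
$\int 8|\nabla u|^2+su^2\geq-\|s^-\|_{3/2}\|u\|_6^2$ for every function $u$.
Thus the Yamabe constant of any metric is at least $-\|s^-\|_{3/2}$, and so
\begin{equation}\label{e:lower}
v_\sigma\leq\int_M|s^-/6|^{3/2}\,dV\qquad\text{for every metric on }M.
\end{equation}
Together with the rescaling of a maximizing sequence of Yamabe metrics, this
gives
\begin{equation}\label{e:inf}
v_\sigma=\inf\{\vol_gM:\ s_g\geq-6\}.
\end{equation}

A point $x$ is \emph{$w$-thin} if there is $\rho\in(0,1]$ such that
$K\geq-\rho^{-2}$ on $B_x(\rho)$ and $\vol B_x(\rho)\leq w\rho^3$. Otherwise it
is \emph{$w$-thick}. The following is all that we take from the Ricci flow.

\begin{theorem}[Perelman]\label{t:P}
Let $M$ be closed, oriented and irreducible, with $\sigma(M)\leq0$, and suppose
$M$ admits no flat metric. Let $g$ be a metric on $M$ with $s_g\geq-6$. Then
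there are metrics $g_n$ on $M$ with the following properties.
\begin{itemize}
\item[(i)] $\vol_{g_n}M\leq\vol_gM$.
\item[(ii)] If $w>0$ is fixed and, along some subsequence, $x_n$ is $w$-thick
for $g_n$, then $(M,g_n,x_n)$ subconverges smoothly to a pointed hyperbolic
manifold.
\item[(iii)] For each $w>0$ and $m\geq0$ there are $\bar r>0$ and $C<\infty$
such that the following holds for $g_n$ when $n$ is large. If $r\leq\bar r$,
$K\geq-r^{-2}$ on $B_x(r)$ and $\vol B_x(r)\geq wr^3$, then
$|\nabla^mR|(x)\leq Cr^{-2-m}$.
\end{itemize}
\end{theorem}

To match this with the sources, start the flow with surgery \cite[\S5]{P} at
$\Lambda g$, with $\Lambda$ large. Since $M$ is irreducible and has no metric
of positive scalar curvature, at every time one component is diffeomorphic to
$M$. On this component set $g_n=(\Lambda+4t_n)^{-1}g(t_n)$, where
$t_n\to\infty$. Then (i) is \cite[\S7.1]{P} and (ii) is \cite[\S\S7.2--7.3]{P}.
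Property (iii) is hypothesis (3) of \cite[Thm.~7.4]{P}, which Perelman derives
from the local estimates of his \S6. We do not use the conclusion of that
theorem. Detailed proofs are in \cite{KL1}, with (iii) in \S92 there, and the
results are collected in a similar form in \cite[\S5]{B}.

\begin{lemma}\label{l:thick}
After passing to a subsequence of $\{g_n\}$, there are a hyperbolic manifold $H$
with $\vol H\leq\vol_gM$, and embeddings $\phi_n$ into $M$ of compact sets
exhausting $H$, such that $\phi_n^*g_n$ converges to the hyperbolic metric. For
each $w>0$ there is a core $H^1$ of $H$ such that $\phi_n(\inter H^1)$ contains
all $w$-thick points, for $n$ large.
\end{lemma}

\begin{pf}
Consider, along any subsequence, $q$ sequences of points which are $w$-thick
for some fixed $w$ and whose mutual distances tend to infinity. By (ii) they
give $q$ hyperbolic limits, and by (i) the total volume of these is at most
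$\vol_gM$. So $q$ is bounded, by (a). Choose $q$ maximal and let $H$ be the
disjoint union of the limits. By maximality, for each $w$ the $w$-thick points
stay within a bounded distance of the base points. (If $q=0$, there are no such
points for $n$ large.)
\end{pf}

\section{Distance Spheres in Collapsed Regions.}

In this section $(M,g)$ is any closed oriented Riemannian 3-manifold. We first
estimate the curvature of the spheres about one point, and then choose many
spheres at once. The letter $C$ denotes absolute constants.

Let $f$ be a smooth function. At a regular point of $f$, let
$\kappa_1,\kappa_2$ be the principal curvatures of the level surface with
respect to $\mathbf n=\nabla f/|\nabla f|$, so that
$\kappa_1+\kappa_2=\dv\mathbf n$. Put $|A|=|\kappa_1|+|\kappa_2|$, and let
$\mathcal K$ be the Gauss curvature of the level surface.

\begin{lemma}\label{l:one}
Suppose $K\geq-1$ on $B_x(20)$ and $\vol B_x(20)\leq\eps$. Let
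$d=\dist(x,\cdot)$. There is a smooth function $f$ on $M$ with
$|f-d|\leq\frac12$ such that $|\nabla f|\leq2$ on $W=\{2\leq f\leq3\}$ and
\begin{equation}\label{e:one}
\int_W|A|\,dV\leq26\eps,\qquad
\int_2^3\Bigl(\int_{\{f=t\}}|\mathcal K^-|\Bigr)dt\leq80\eps .
\end{equation}
\end{lemma}

\begin{pf}
Let $\mathcal A=\{1\leq d\leq4\}$. We first find a Morse function $f$ with
$|f-d|\leq\frac12$ such that
\begin{equation}\label{e:smooth}
|\nabla f|\leq2\ \text{ and }\ D^2f\leq3g\ \text{ on }\mathcal A,\qquad
\int_{\mathcal A}|\nabla f|^{-1}dV\leq2\eps .
\end{equation}
By Hessian comparison, $D^2d\leq\frac32g$ near $\mathcal A$ in the barrier
sense. Riemannian convolution \cite[\S2]{GW} gives smooth functions $d_k$,
converging uniformly to $d$, with $|\nabla d_k|\leq\frac32$ and
$D^2d_k\leq2g$ near $\mathcal A$. Since the $d_k$ are uniformly semiconcave,
$\nabla d_k\to\nabla d$ wherever $d$ is differentiable, that is, almost
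everywhere on $\mathcal A$.

Fix an embedding $\psi:M\to\mathbb R^l$ and put $p_b=\langle b,\psi\rangle$.
Here $b$ ranges over a ball $\mathbb B\subset\mathbb R^l$ about $0$, so small
that $\|p_b\|_{C^2}\leq\frac14$. For each $y\in M$ the linear map
$b\mapsto\nabla p_b(y)$ is onto $T_yM$, and $|\xi|^{-2}$ is locally integrable
on $\mathbb R^3$. Hence the functions $|\nabla d_k+\nabla p_b|^{-1}$ are bounded
in $L^2(\mathcal A\times\mathbb B)$, independently of $k$. They converge almost
everywhere, and therefore in $L^1$, to a function which is at most $\frac43$. So
for $k$ large, $f=d_k+p_b$ satisfies \eqref{e:smooth} for a set of $b$ of
positive measure. By Sard's theorem it is a Morse function for almost every $b$.

On $\mathcal A$ we now have $\kappa_i\leq3/|\nabla f|$. It follows that
\begin{equation}\label{e:point}
|A|\leq\frac{12}{|\nabla f|}-\dv\mathbf n,\qquad
\kappa_1\kappa_2\geq-\frac{3|A|}{|\nabla f|}.
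\end{equation}
Let $\eta$ be a 2-Lipschitz function of $d$, with values in $[0,1]$, supported in
$\mathcal A$ and equal to 1 on $\{\frac32\leq d\leq\frac72\}\supset W$. Multiply
the first inequality by $\eta$ and integrate by parts. The finitely many
critical points contribute nothing, since $\mathbf n$ is bounded. We obtain
\[
\int_W|A|\,dV\leq24\eps+\int|\nabla\eta|\,dV\leq26\eps .
\]
The Gauss equation and the second inequality in \eqref{e:point} give
$|\mathcal K^-||\nabla f|\leq2+3|A|$. The other half of \eqref{e:one} now
follows from the coarea formula.
\end{pf}

Suppose closed surfaces $S_j\subset M$ meet transversally and have no triple
points. A \emph{face} is a component of the compact surface obtained by cutting
some $S_j$ along its curves of intersection with the others.

\begin{theorem}\label{t:cut}
There is an absolute constant $\eps_o>0$ with the following property. Let
$X\subset M$, and let $\nu$ be a positive $\frac1{100}$-Lipschitz function on $M$
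such that, for all $x\in X$,
\begin{equation}\label{e:hyp}
K\geq-\nu(x)^{-2}\ \text{ on }B_x(20\nu(x)),\qquad
\vol B_x(20\nu(x))\leq\eps_o\,\nu(x)^3 .
\end{equation}
Then there are finitely many points $x_j\in X$ and smooth compact domains
$D_j\subset B_{x_j}(4\nu(x_j))$ whose interiors cover $X$, such that the
surfaces $S_j=\partial D_j$ meet transversally, have no triple points, and have
only spheres, tori, discs and annuli as faces.
\end{theorem}

\begin{pf}
Write $\eps=\eps_o$. Choose a maximal family of points $x_j\in X$ for which the
balls $B_{x_j}(\nu_j/3)$ are disjoint, where $\nu_j=\nu(x_j)$. By maximality and
the Lipschitz bound, the balls $B_{x_j}(\nu_j)$ cover $X$.

Call $i$ and $j$ \emph{neighbors} if $B_{x_i}(4\nu_i)$ meets $B_{x_j}(4\nu_j)$.
In that case $\nu_i\leq1.1\,\nu_j$ and $\nu_j\leq1.1\,\nu_i$, and so
\[
B_{x_i}(\nu_i/3)\subset B_{x_j}(9\nu_j)\subset B_{x_i}(20\nu_i).
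\]
By the Bishop--Gromov inequality at $x_i$, the first of these balls fills a
definite fraction of the volume of the second. Hence each $j$ has at most $m$
neighbors, where $m$ is an absolute constant.

Apply Lemma \ref{l:one} at $x_j$ to the metric $\nu_j^{-2}g$. This gives a
function $f_j$ and a set $W_j\subset B_{x_j}(4\nu_j)$ on which
$|\nabla f_j|\leq2/\nu_j$. Let $A_j$ refer to the level surfaces of $f_j$ in the
metric $g$, and define
\[
\Theta=\sum_j\bigl(\nu_j^{-1}+|A_j|\bigr)\mathbf 1_{W_j}.
\]
Only neighbors of $j$ contribute on $W_j$, so \eqref{e:one} gives
\begin{equation}\label{e:theta}
\int_{W_j}\Theta\,dV\leq C\eps\,\nu_j^2 .
\end{equation}

For any $t_j\in(2,3)$, the set $D_j=\{f_j\leq t_j\}$ lies in $B_{x_j}(4\nu_j)$
and contains $B_{x_j}(\nu_j)$. We choose $t_1,t_2,\dots$ in turn. At step $j$ we
require $t_j$ to be a regular value of $f_j$ and of $f_j|_{S_i}$ for $i<j$,
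which excludes a null set. We also require $S_j=\{f_j=t_j\}$ to satisfy
\begin{gather}
\int_{S_j}|\mathcal K^-|\leq\eps^{2/3},\qquad
\int_{S_j}\Theta\leq\eps^{2/3}\nu_j,\label{e:c1}\\
\int_{S_i\cap S_j}\bigl(\nu_j^{-1}+|\mathbf k|\bigr)\leq\eps^{1/3}
\qquad(i<j),\label{e:c2}\\
S_h\cap S_i\cap S_j=\emptyset\qquad(h<i<j).\label{e:c3}
\end{gather}
Here $\mathbf k$ is the curvature vector in $M$ of the curve $S_i\cap S_j$. The
last two conditions are vacuous unless $h$ and $i$ are neighbors of $j$. We claim
that each condition fails for a set of $t_j$ of measure at most $C\eps^{1/3}$.

For \eqref{e:c1}, this follows from Chebyshev's inequality, using \eqref{e:one}
for the first bound and \eqref{e:theta} with the coarea formula for the second.

For \eqref{e:c2}, let $\vartheta$ be the angle between $\nabla f_i$ and
$\nabla f_j$. The vector $\mathbf k$ lies in the plane which they span, and its
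inner products with the two unit normals are bounded by $|A_i|$ and $|A_j|$.
Hence $|\mathbf k|\sin\vartheta\leq|A_i|+|A_j|$. On the other hand, the gradient
of $f_j|_{S_i}$ has length at most $2\nu_j^{-1}\sin\vartheta$ on $W_j$. The
factors $\sin\vartheta$ thus cancel in the coarea formula on $S_i$, which gives
\[
\int_2^3\Bigl(\int_{S_i\cap\{f_j=t\}}\bigl(\nu_j^{-1}+|\mathbf k|\bigr)\Bigr)dt
\ \leq\ \frac2{\nu_j}\int_{S_i}\Theta\ \leq\ 3\eps^{2/3},
\]
by \eqref{e:c1} at step $i$. Chebyshev's inequality applies again.

For \eqref{e:c3}, the curve $S_h\cap S_i$ has length at most $\eps^{1/3}\nu_i$,
by \eqref{e:c2} at step $i$. So $f_j$ maps its intersection with $W_j$ onto a set
of measure at most $3\eps^{1/3}$.

This proves the claim. There are at most $2+m+m^2$ conditions at each step, so
$t_j$ can be chosen if $\eps$ is small.

Finally let $F$ be a face. The geodesic curvature of $\partial F$ in $F$ is
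bounded by $|\mathbf k|$. So the Gauss--Bonnet formula, with \eqref{e:c1} and
\eqref{e:c2}, gives
\[
2\pi\chi(F)\geq-\eps^{2/3}-2m\,\eps^{1/3}>-2\pi
\]
for $\eps$ small. Thus $\chi(F)\geq0$. Since $F$ is orientable, the theorem
follows.
\end{pf}

\begin{corollary}\label{c:nbhd}
Let $N$ be a regular neighborhood of $\bigcup S_j$. Then $\partial N$ consists of
spheres and tori, and every filling of a component of $N$ is a graph manifold.
\end{corollary}

\begin{pf}
The manifold $N$ is made of a thickened face $F\times I$ for each face, and a
solid torus about each double curve. They are glued along annuli parallel to the
double curves. Choose one small disc $D^2$ inside each disc face, and two inside
each sphere face, and delete the cylinders $D^2\times I$ from $N$. What is left of
each face is an annulus or a torus. Therefore what is left of $N$ is a circle
bundle $N_0$ over a surface, with fibers parallel to the double curves.

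A component of $\partial N$ is a union of a fibered surface and some of the discs
$D^2\times\partial I$. Its Euler characteristic is the number of these discs. So
it is either a torus containing no disc or a sphere containing two. When the
spheres are capped, the balls and the cylinders join up in cyclic chains, and
each chain is a solid torus. Hence a filling of a component of $N$ is a circle
bundle with solid tori attached.
\end{pf}

\section{Decomposition of the Thin Part.}

We now apply Theorem \ref{t:cut} to the metrics $g_n$. Throughout \S3 and \S4,
$M$ and $g$ are as in Theorem \ref{t:P}, and $\{g_n\}$ is the subsequence of
Lemma \ref{l:thick}. Put $\delta_o=\eps_o/(2\cdot120^3)$, where we may suppose
$\eps_o<1$. For each $g_n$ define
\[
a(x)=\min\{r>0:\ \vol B_x(r)\leq\delta_or^3\}.
\]
By continuity, $\vol B_x(a(x))=\delta_oa(x)^3$.

\begin{lemma}\label{l:local}
There is $w>0$ such that for $n$ large, every $w$-thin point $x$ of $(M,g_n)$ has
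the following properties, where $a=a(x)$.
\begin{itemize}
\item[(i)] $220a\leq1$, and $K\geq-(220a)^{-2}$ on $B_x(220a)$.
\item[(ii)] $B_x(4a)$ lies in the interior of a standard domain in $M$.
\end{itemize}
\end{lemma}

\begin{pf}
If not, there are $n_k\to\infty$ and counterexamples $x_k$ which are
$\frac1k$-thin for $g_{n_k}$, with radii $\rho_k\leq1$. For $k$ large, the radius
$r=(k\delta_o)^{-1/3}\rho_k$ is less than $\rho_k$, and so satisfies
$\vol B_{x_k}(r)\leq\delta_or^3$. Hence $a_k=a(x_k)$ satisfies $a_k/\rho_k\to0$,
and (i) holds for $k$ large.

Rescale so that $a_k=1$. Then $\vol B_{x_k}(1)=\delta_o$, and $K\geq-o(1)$ on
balls about $x_k$ whose radii tend to infinity. By the Bishop--Gromov inequality,
for fixed $L$ and large $k$ every $y\in B_{x_k}(L)$ satisfies
$\vol B_y(1)\geq\delta_o/2(L+1)^3$. Theorem \ref{t:P}(iii), applied with
$r=a_k\to0$, then bounds $R$ and each of its derivatives on $B_{x_k}(L)$. So a
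subsequence converges smoothly to a complete oriented manifold
$(M_\infty,x_\infty)$ with $K\geq0$.

If $M_\infty$ is compact, it is diffeomorphic to $M$. Since $\sigma(M)\leq0$, its
scalar curvature vanishes, and so it is flat. This case was excluded. Thus
$M_\infty$ is not compact, and by the soul theorem \cite{CGr} it is diffeomorphic
to a vector bundle over a point, a circle or a closed surface. A large disc
bundle is a standard domain containing $B_{x_\infty}(5)$. Its image in $M$ gives
(ii) for $k$ large, a contradiction.
\end{pf}

\begin{proposition}\label{p:pieces}
There is a finite family of disjoint spheres and tori which cuts $M$ into pieces
of the following three types:
\begin{itemize}
\item[(H)] cores of distinct components of the manifold $H$ of Lemma
\ref{l:thick};
\item[(G)] manifolds all of whose fillings are graph manifolds;
\item[(L)] submanifolds lying in the interior of a standard domain in $M$.
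\end{itemize}
\end{proposition}

\begin{pf}
Take $w$ from Lemma \ref{l:local} and the core $H^1$ from Lemma \ref{l:thick}.
Enlarging $H^1$, we may choose a core $H^0\subset H^1$ such that the region
between them consists of collars $T^2\times[0,1]$ of width 1. Fix a large $n$,
work with $g_n$, and identify $H^1$ with $\phi_n(H^1)$. Then
$X=M\setminus\inter H^1$ consists of $w$-thin points, and
$\dist(X,H^0)\geq\frac12$.

Define a positive $\frac1{100}$-Lipschitz function on $M$ by
\[
\nu(x)=\min\bigl\{r+\tfrac1{100}\dist(x,y):\ y\in M,\ r>0,\
\vol B_y(r)\leq\delta_or^3\bigr\}.
\]
Clearly $\nu\leq a$. Let $x\in X$, write $\nu=\nu(x)$, and let $(y,r)$ attain the
minimum. Then $r\leq\nu$ and
\[
B_x(20\nu)\subset B_y(120\nu)\subset B_x(220\nu).
\]
On the last ball $K\geq-(220\nu)^{-2}$, by Lemma \ref{l:local}(i). The
Bishop--Gromov inequality at $y$ therefore gives
\[
\vol B_x(20\nu)\leq2\,(120\nu/r)^3\vol B_y(r)\leq\eps_o\nu^3 .
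\]
So \eqref{e:hyp} holds, and Theorem \ref{t:cut} provides domains $D_j$. By Lemma
\ref{l:local}, each $D_j$ misses $H^0$ and lies in the interior of a standard
domain. Let $N$ be a regular neighborhood of $\bigcup\partial D_j$ which also
misses $H^0$.

The set $E=N\cup\bigcup D_j$ is a compact submanifold with
$\partial E\subset\partial N$. It contains a neighborhood of one end of each
collar $T^2\times[0,1]$ and misses the other end. So some component of
$\partial E$ in the collar is non-zero in $H_2(T^2\times[0,1];\mathbb Z_2)$. This
component is a sphere or torus which projects to $T^2$ with odd degree. Hence it
is an incompressible torus, and is parallel to the ends by (b). Choosing one such
torus in each collar, we obtain a submanifold $H'$ diffeomorphic to $H^0$, with
$H^0\subset H'\subset H^1$ and $\partial H'\subset\partial N$.

Now cut $M$ along the components of $\partial N$ which do not lie in $\inter H'$.
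The components of $H'$ are pieces of type (H). The components of $N$ outside $H'$
are of type (G), by Corollary \ref{c:nbhd}. Any other piece is connected and
misses every $\partial D_j$. Either it lies in some $D_j$, or it misses $X$ and so
lies inside a collar. In both cases it is of type (L).
\end{pf}

\section{Compressible Tori and Fillings.}

Little is known about an individual piece of type (L); it could for instance be a
link complement in a ball. In this section irreducibility is used to discard the
spheres and the compressible tori, after which such pieces cause no difficulty.

Let $P$ be a compact, connected, oriented, irreducible 3-manifold. Call a compact
domain $Z\subset\inter P$ \emph{trivial} if it is a solid torus, or if it lies in
a ball in $P$ and $\partial Z$ is a single sphere or torus.

\begin{lemma}\label{l:trivial}
{\rm (i)} Every sphere or compressible torus in $\inter P$ bounds a trivial
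domain.

{\rm (ii)} Let $Z_1,\dots,Z_k$ be disjoint trivial domains and
$Y=P\setminus\bigcup\inter Z_i$. Then $\pi_1(Y)\to\pi_1(P)$ is onto, and $P$ is
diffeomorphic to a filling of $Y$.
\end{lemma}

\begin{pf}
(i) A sphere bounds a ball. Compressing a torus along a disc $D$ gives a sphere,
which bounds a ball $B$. If $D$ lies outside $B$, the torus bounds $B$ with a
1-handle attached, that is, a solid torus. Otherwise it bounds a domain $Z$ such
that $B$ is the union of $Z$ and a 2-handle with core $D$.

(ii) The image of $\pi_1(Z_i)$ in $\pi_1(P)$ is trivial or comes from
$\partial Z_i$, so the first statement follows from van Kampen's theorem.

For the second, suppose $Z=Z_i$ is neither a ball nor a solid torus. Then $Z$ lies
in a ball, and $\partial Z$ is a torus by Alexander's theorem. The proof of (i),
applied in that ball, gives a disc $D$ outside $Z$ such that $Z$ together with the
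2-handle along $D$ is a ball $B$. In particular $\partial D$ generates
$H_1(Z)\cong\mathbb Z$. Replace $Z$ by the solid torus $V$ whose meridian is
null-homologous in $Z$. This meridian meets $\partial D$ once, so $V$ together with
the 2-handle is again a ball. The new manifold $P'$ is thus diffeomorphic to $P$.

It remains to see that the step can be repeated. Let $Z'$ be another of the $Z_i$,
with a disc $D'$ of the same kind. The homomorphism
$\pi_1(Z)\to H_1(Z)=\pi_1(V)$ is compatible with the inclusions of the boundary
torus. Hence $\partial D'$ is still null-homotopic in $P'\setminus\inter Z'$, and
by Dehn's lemma it bounds an embedded disc there. Attaching a 2-handle to $Z'$
along the same curve again gives a ball, so $Z'$ is trivial in $P'$.
\end{pf}

Consider the following property of a hyperbolic manifold $H$.
\begin{itemize}
\item[$(*)$] $M$ can be cut along incompressible tori into graph manifolds and
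fillings of cores of the components of $H$, with one filling for each component.
\end{itemize}

\begin{theorem}\label{t:star}
For $M$ and $g$ as in Theorem \ref{t:P}, some hyperbolic manifold $H$ with
$\vol H\leq\vol_gM$ has property $(*)$.
\end{theorem}

\begin{pf}
Cut $M$ along those tori of Proposition \ref{p:pieces} which are incompressible,
and let $P$ be one of the resulting components. It is irreducible, and $\pi_1(P)$
injects in $\pi_1(M)$. The other surfaces of the family which lie in $P$ are
spheres and tori compressible in $P$. Choose a trivial domain bounded by each of
them. They all separate $P$, so their dual graph is a tree. Orient each edge away
from the chosen domain. Some vertex has no outgoing edge. It corresponds to a piece
$Y$ whose complement in $P$ is a disjoint union of trivial domains. By Lemma
\ref{l:trivial}, $P$ is a filling of $Y$.

If $Y$ is of type (G), then $P$ is a graph manifold. We claim that the same holds
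if $Y$ is of type (L), say $Y\subset\inter U$ with $U$ standard.

Suppose first that $\partial P\neq\emptyset$. Since $\pi_1(Y)$ maps onto
$\pi_1(P)$, the group $\pi_1(P)$ lies in the image of $\pi_1(U)$ in $\pi_1(M)$. So
it is virtually abelian of rank at most 2, and the group of a boundary torus has
finite index. By (c), $P$ is an $I$-bundle over the torus or Klein bottle, and
hence a graph manifold.

Suppose next that $P=M$. Each component $Z$ of $M\setminus\inter U$ misses $Y$, and
so lies inside a ball or solid torus $Q$. Closed surfaces in $Q$ separate $M$. Thus
$\partial Z$ is connected, since otherwise $U$ would be a product neighborhood of a
non-separating surface in $Q$. As $Q$ is irreducible and every torus in it is
compressible, Lemma \ref{l:trivial}(i) applied in $Q$ shows that $Z$ is trivial. By
Lemma \ref{l:trivial}(ii), $M$ is a filling of $U$, and so a graph manifold.

This proves the claim. Every $P$ is therefore a graph manifold or a filling of a
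piece of type (H), and different $P$ use different pieces. Deleting the unused
components of $H$ gives $(*)$.
\end{pf}

\section{Evaluation of the Sigma Constant.}

It remains to exclude the filling solid tori in $(*)$ and to compute $\sigma(M)$.
Both are done with one family of comparison metrics.

\begin{lemma}\label{l:compare}
Suppose $\sigma(M)\leq0$, and $M$ is obtained by gluing a core of a hyperbolic
manifold $H$ to a graph manifold $G$ along their boundaries. Either may be empty,
and $G$ may be disconnected.
\begin{itemize}
\item[(i)] There are metrics on $M$, with uniformly bounded curvature, which agree
with the hyperbolic metric on a sequence of cores exhausting $H$, and for which the
volume of the rest of $M$ tends to 0. In particular $v_\sigma\leq\vol H$.
\item[(ii)] If a component of $G$ is a solid torus, then $v_\sigma<\vol H$.
\end{itemize}
\end{lemma}

\begin{pf}
We use metrics on $I\times T^2$ of the form
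\begin{equation}\label{e:warp}
dt^2+e^{2u_1(t)}dx^2+e^{2u_2(t)}dy^2,
\end{equation}
where $x,y$ are linear coordinates on the universal cover of $T^2$. Their curvature
is bounded in terms of $u_i'$ and $u_i''$, and
\begin{equation}\label{e:scal}
s=-2(u_1''+u_2'')-2\bigl((u_1')^2+(u_2')^2+u_1'u_2'\bigr).
\end{equation}

(i) Let $\tau>0$ be small. Truncate each cusp $dt^2+e^{-2t}h$ of $H$ where
$e^{-2t}=\tau$. Cut $G$ into circle bundles. On each, fix a base metric and a
connection which are products near the boundary, and give the fibers length $\tau$.
By O'Neill's formulas these metrics have bounded curvature, and their volume is
$O(\tau)$.

We may take all the gluing maps to be linear. At each gluing torus we then have two
flat metrics of area $O(\tau)$, both lying between $c\tau^2$ and $c^{-1}$ times a
fixed flat metric, for some $c>0$ independent of $\tau$. Diagonalize them
simultaneously, as $dx^2+dy^2$ and $e^{2\alpha}dx^2+e^{2\beta}dy^2$. Then
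$|\alpha|,|\beta|=O(|\log\tau|)$. Join the two by a metric \eqref{e:warp} over an
interval of length $|\log\tau|$. Here $u_1$ and $u_2$ are linear, except on unit
intervals at the ends, where they are bent to match the cusp or the product collar.
The derivatives $u_i'$, $u_i''$ stay bounded and all cross-sections have area
$O(\tau)$. So the curvature is bounded, and the volume outside the hyperbolic part is
$O(\tau|\log\tau|)$. Letting $\tau\to0$ in \eqref{e:lower} gives
$v_\sigma\leq\vol H$.

(ii) Cut the cusp adjacent to the solid torus along a fixed horospherical torus, so
far out that the meridian has geodesic length $2\pi b$ with $b<\frac12$. This flat
torus bounds a flat solid torus with the same meridian, namely a quotient of
$D^2(b)\times\mathbb R$ by a screw motion. Glue this in. Near the seam the metric has
the form \eqref{e:warp}, with
\[
u_1=u_2=-t\quad(t\leq0),\qquad u_1=\log(1-t/b),\ \ u_2=0\quad(t\geq0).
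\]
At $t=0$ the function $u_1'+u_2'$ drops from $-2$ to $-1/b$. So when $u_1$ and $u_2$
are mollified near $t=0$, their first derivatives stay bounded and $u_1''+u_2''$ stays
bounded above. By \eqref{e:scal}, $s$ stays bounded below. The smoothing therefore
changes $\int|s^-|^{3/2}$ by an arbitrarily small amount, while the flat solid torus
contributes nothing. Treat the rest of $G$ as in (i). Then \eqref{e:lower} shows that
$v_\sigma$ is at most $\vol H$ minus the volume of the deleted end.
\end{pf}

\noindent{\bf Proof of the Main Theorem:}
A flat manifold is Seifert fibered, is tame, and has infinite fundamental group and
$\sigma=0$. So assume $M$ is not flat.

By Theorem \ref{t:star} some hyperbolic manifold has property $(*)$, and by (a) we may
choose one, $H$, of least volume. Theorem \ref{t:star} and \eqref{e:inf} then give
$\vol H\leq v_\sigma$.

By $(*)$, $M$ is the union of a core of $H$ and a graph manifold $G$. Here $G$ is made
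of the graph manifolds in $(*)$, the filling solid tori, and a collar on each unfilled
boundary torus of the core. Each filling solid torus is a component of $G$. Lemma
\ref{l:compare} now shows that
\[
\vol H=v_\sigma
\]
and that there are no filling solid tori. The equality is \eqref{e:formula}. The
absence of solid tori means that the boundary $\mathcal T$ of the core is
incompressible in $M$.

Along the metrics of Lemma \ref{l:compare}(i) we have
$\mathcal S_-^2\to6(\vol H)^{2/3}=|\sigma(M)|$ and $v^{1/3}\mathcal Z^2\to0$. Both
quantities are scale invariant, so $M$ is tame.

Suppose $\sigma(M)<0$. Then $H\neq\emptyset$. The components of $G$ are irreducible, as
$\mathcal T$ is incompressible, and by (b) they split along incompressible tori into
Seifert fibered spaces. The components of $H$ are atoroidal and not Seifert fibered.
They are therefore exactly the non-Seifert pieces of the torus decomposition of $M$,
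which is unique up to isotopy \cite{JS}. If $M$ is atoroidal, then
$\mathcal T=\emptyset$ and $M=H$. This proves (I).

Suppose $\sigma(M)=0$. Then $H=\emptyset$ and $M$ is a graph manifold. If $\pi_1(M)$
were finite, $M$ would be Seifert fibered by (b), hence a spherical space form
\cite{Sc}, contradicting $\sigma(M)\leq0$. Finally, a metric realizing $\sigma(M)=0$ has
$s\geq0$. Since $M$ has no metric of positive scalar curvature, such a metric is
Ricci-flat \cite[4.49]{Be}, and so flat. This proves (II).
\qed

\begin{remark}\label{r:pairs}
In \cite{A2}, a non-empty minimizing pair $(\Omega_\eps,g_\eps)$ is a complete unit
volume metric, on a manifold whose compact domains embed in $M$, which realizes the
infimum over $M$ of $\eps v^{1/3}\mathcal Z^2+\mathcal S_-^2$. The proof above shows
that this infimum is $|\sigma(M)|$ for every $\eps>0$. When $\sigma(M)=0$, such a pair
therefore has $z=0$ and $s\geq0$. Each component then has constant non-negative
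curvature and finite volume, and so is closed. Hence $\Omega_\eps=M$ and $g_\eps$ is
flat. This is the remaining assertion of \cite[Thm.~7.7]{A2}.
\end{remark}

\end{document}
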